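\documentclass[prb]{revtex4}
\usepackage{amsmath}
\newcommand{\re}{\operatorname{Re}}
\newcommand{\im}{\operatorname{Im}}
\newcommand{\shc}{\operatorname{shc}}

\begin{document}
\title{Super-slow spectrum of a waveguide containing backward-wave slabs}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
A plane waveguide filled with one ordinary and one backward-wave slab is known to support a super-slow wave of either polarization. We determine which super-slow spectra are possible when the filling is stratified arbitrarily. Without losses, and apart from one degenerate case, a set of wavenumbers occurs if and only if the sum of their reciprocals is finite. One homogeneous backward-wave slab with a weakly graded ordinary cover realizes every such set, and at low frequencies the TE and TM sets can be chosen independently. With losses, the eigenwaves obey a sum rule which involves only the loss angle and the number of interfaces between ordinary and backward-wave media. Its constant is the best possible. The largest number of weakly damped super-slow waves in a band grows as the logarithm of the inverse loss. We find the exact coefficient of this law and construct guides which attain it.
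\end{abstract}

\maketitle

\section{Introduction}

Media with negative permittivity and permeability \cite{Veselago,Pendry}, also called backward-wave (BW) media, carry surface waves of both polarizations at a boundary with an ordinary, forward-wave (FW) medium \cite{Ruppin}. Nefedov and Tretyakov \cite{NT} placed one slab of each kind between electric walls. For suitable thicknesses they found TE and TM \emph{super-slow} waves, whose slow-wave factor exceeds both refractive indices and diverges at low frequencies. Other guides made of two or three homogeneous media were analyzed in \cite{Shadrivov,Alu,Kim}.

Richer spectra appear in multilayers. Metal--dielectric stacks support families of strongly confined modes, whose size grows with the number of layers \cite{Avrutsky}. The work closest to ours is that of Karalis \emph{et al.} \cite{Kar1,Kar2}. They showed that dielectric layers on a single plasmonic substrate can flatten the dispersion curve to a high order, or give it several points of zero group velocity. In the latter case several waves coexist at one frequency. Concerning losses, there are general results on the damping of an individual plasmonic mode \cite{WangShen,Raman}, and the resolution of a slab lens is known to depend logarithmically on the loss \cite{Smith}. We know of no earlier description of all possible super-slow spectra, and of no sharp limit on the number of such waves that survive a given loss.

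In this paper we solve both problems for plane guides with arbitrary stratification. Several ideas are borrowed. The material contrast is treated as a spectral parameter, as in Bergman's theory of composites \cite{Bergman}. Eigenvalues are counted as zeros of a bounded analytic function, as is done for non-self-adjoint operators \cite{DHK,FLS}. Our constructions perturb a pair of complementary slabs \cite{PR}. The synthesis of a profile from its dispersion function has a counterpart in the inverse transmission eigenvalue problem \cite{BB,BCK}. Zolotarev's rational function was used in a related way to design finite-difference grids \cite{IDK}.

The media are assumed local and isotropic. All the bounds refer to one fixed frequency, so they do not depend on the dispersion law of the materials. Only when following a lossless wave in frequency do we take the parameters to be constant, as in \cite{NT}.

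Our main result concerns a guide with $r$ interfaces between FW and BW media, the latter having loss angle $\delta$. Consider the waves of one polarization whose complex wavenumbers, defined in Sec.~II, lie within a small distance $\Delta$ of a band $[a,b]$. Their largest possible number is
\begin{equation}
\label{law}
N\sim r\,\frac{K'}{\pi K}\,\ln\frac{\Delta}{b\delta}
\qquad\Bigl(\Delta\to0,\quad \frac{\Delta}{b\delta}\to\infty\Bigr).
\end{equation}
Here $K$ and $K'$ are the complete elliptic integrals of the first kind with moduli $a/b$ and $\sqrt{1-a^2/b^2}$. The upper bound is proved in Sec.~II. Guides which attain it, and lossless guides with prescribed spectra, are constructed in Secs.~III and IV.

\section{EIGENWAVES IN A STRATIFIED WAVEGUIDE}

\subsection{General relations}

The guide is bounded by two electric walls normal to the $y$ axis. The fields vary as $\exp(i\omega t-ik_zz)$ and are uniform in the remaining direction, and $k$ is the free-space wavenumber. The cross section is divided by $r\ge1$ planes into regions which are alternately FW and BW. The word \emph{interface} will mean only these planes. In the FW regions $\varepsilon,\mu>0$, and in the BW regions
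\begin{equation}
\varepsilon=-|\varepsilon|e^{i\delta},\qquad \mu=-|\mu|e^{i\delta},\qquad 0\le\delta\le\pi/2 .
\end{equation}
The moduli $|\varepsilon(y)|$ and $|\mu(y)|$ are arbitrary piecewise continuous functions, bounded and bounded away from zero. Thus a region may be graded or may contain any number of layers.

Let $n_0$ be an upper bound for the refractive index $\sqrt{|\varepsilon\mu|}$, and put
\begin{equation}
\kappa^2=k_z^2-k^2n_0^2,\qquad v(y)=k^2(n_0^2-\varepsilon\mu),\qquad \kappa_0=kn_0\sqrt\delta .
\end{equation}
Maxwell's equations reduce to
\begin{equation}
\label{ode}
\Bigl(\frac{u'}{w}\Bigr)'=(\kappa^2+v)\frac{u}{w},
\end{equation}
with $u$ and $u'/w$ continuous. For TE modes $u=E_x$, $w=\mu$, and $u=0$ at the walls. For TM modes $u=H_x$, $w=\varepsilon$, and $u'=0$ at the walls. The function $v$ is real in the FW regions, and everywhere
\begin{equation}
\label{v}
\re v\ge0,\qquad -2\kappa_0^2\le\im v\le0 .
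\end{equation}

We label an eigenwave by its wavenumber $\kappa$, with $\re\kappa\ge0$, so that the pair $\pm k_z$ is counted once. In a lossless guide, $\kappa>0$ means that the slow-wave factor $k_z/k$ exceeds $n_0$. We call the set of these positive $\kappa$ the \emph{super-slow spectrum}.

The value $k=0$ is allowed. Then $\kappa=k_z$, $v=\kappa_0=0$, and $n_0$ plays no role. By scaling, this limit also describes a thin guide at a fixed frequency. Integrating (\ref{ode}) from one wall to the other gives a dispersion function which is entire in $k_z^2$ and $k^2$, and real if $\delta=0$. By the implicit function theorem, each simple positive root $\kappa_j$ of the lossless problem at $k=0$ continues to a real branch $k_z=\kappa_j+O(k^2)$. Its slow-wave factor diverges as $\kappa_j/k$, which is the behavior found in \cite{NT}.

\subsection{Backward-wave layers: a sum rule}

Let $\re\kappa>\kappa_0$. From (\ref{v}) and $|\kappa|^2\ge2\re\kappa\,|\im\kappa|$ we obtain
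\begin{equation}
\label{pos}
\re\frac1\kappa>0,\qquad
\re\frac{\kappa^2+v}{\kappa}\ge\re\kappa-\frac{\kappa_0^2}{\re\kappa}>0 .
\end{equation}
Within one region we may replace $w$ by $|w|$ in (\ref{ode}). Multiplying by $\bar u$, integrating and using (\ref{pos}), we see that a solution which obeys the wall conditions and vanishes at the interfaces is zero. Hence any vector $\mathbf u$ of $r$ interface values determines a unique solution in each region.

Let $S_+\mathbf u$ be the vector of the values of $|w|^{-1}\partial_nu$ on the FW sides of the interfaces, where the normal points out of the region. Let $S_-\mathbf u$ be the same for the BW sides. The $r\times r$ matrices $S_\pm$ are holomorphic in $\kappa$, and
\begin{equation}
\label{form}
\mathbf u^*S_\pm\mathbf u=\int_\pm\bigl[|u'|^2+(\kappa^2+v)|u|^2\bigr]\frac{dy}{|w|},
\end{equation}
where the integral runs over the FW or the BW regions, respectively. Continuity of $u'/w$ reads $S_-\mathbf u=e^{i\delta}S_+\mathbf u$. We shall need the more general equation
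\begin{equation}
\label{det}
\det(S_--\zeta S_+)=0,\qquad \zeta=|\zeta|e^{i\vartheta}\ne0,\quad 0\le\vartheta<\pi,
\end{equation}
in which $\zeta$ varies while $S_\pm$ are kept fixed. Write its roots, counted with multiplicity, as $\kappa_0+p_j(\zeta)$, where $\re p_j>0$. The eigenwaves correspond to $\zeta=e^{i\delta}$.

Every interface borders a region of each kind. Therefore (\ref{pos}) and (\ref{form}) give $\re(\kappa^{-1}\mathbf u^*S_\pm\mathbf u)>0$ for all $\mathbf u\ne0$. It follows that $S_+$ is invertible. Each eigenvalue $\lambda_1,\dots,\lambda_r$ of $S_+^{-1}S_-$ is a ratio $\mathbf u^*S_-\mathbf u/\mathbf u^*S_+\mathbf u$, so it lies off the half-line $(-\infty,0]$. If $\kappa$ is real, the denominator is positive, and (\ref{v}) gives $-\pi/2<\arg\lambda_l\le0$.

Using principal square roots, define
\begin{equation}
\phi(\lambda)=\frac{\sqrt\lambda-\sqrt\zeta}{\sqrt\lambda+\overline{\sqrt\zeta}},\qquad
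g(\kappa)=\prod_{l=1}^r\phi(\lambda_l)=\det\phi(S_+^{-1}S_-).
\end{equation}
The function $g$ is holomorphic for $\re\kappa>\kappa_0$, and $|g|<1$. Since $\phi(\lambda)/(\lambda-\zeta)$ is holomorphic and has no zeros in the slit plane, the zeros of $g$ are the roots of (\ref{det}), with the same multiplicities.

For real $\kappa$, write $\sqrt{\lambda_l/|\zeta|}=te^{-i\psi}$, where $t>0$ and $0\le\psi<\pi/4$. Then
\begin{equation}
|\phi(\lambda_l)|^2=\frac{t+1/t-2\cos(\psi+\vartheta/2)}{t+1/t+2\cos(\psi-\vartheta/2)} .
\end{equation}
This ratio is less than one, so it is smallest at $t=1$. Consequently
\begin{equation}
\label{low}
|\phi(\lambda_l)|\ge\frac{\tan(\psi/2)+\tan(\vartheta/4)}{1+\tan(\psi/2)\tan(\vartheta/4)}\ge\tan\frac\vartheta4 .
\end{equation}
In particular, no root is real when $\vartheta>0$. On the other hand, repeated use of the Schwarz lemma gives $|g(\kappa_0+x)|\le\prod_j|x-p_j|/|x+p_j|$ for $x>0$. Comparing the two estimates, we arrive at the following sum rule.

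\emph{For every stratification, every frequency, either polarization and $0<\vartheta<\pi$,}
\begin{equation}
\label{sum}
\sum_j\ln\left|\frac{x+p_j(\zeta)}{x-p_j(\zeta)}\right|\le r\ln\cot\frac\vartheta4\qquad\text{for all }x>0 .
\end{equation}
\emph{The eigenwaves of a lossy guide with $\re\kappa_j>\kappa_0$ satisfy this inequality with $p_j=\kappa_j-\kappa_0$ and $\vartheta=\delta$.}

The constant cannot be reduced for any $r$ or $\delta$. To see this, let $k=0$, fix a unit of length, and attach to each side of every interface a cell of two layers of thickness $t$. Counting from the interface, take $|w|=t^{-1},\,t^2$ on the FW side and $|w|=t,\,t^{-2}$ on the BW side. Let these cells fill the guide. One layer transforms the ratio $Y=\partial_nu/(|w|u)$ according to
\begin{equation}
Y\mapsto\frac{Y+\kappa\tanh(\kappa t)/|w|}{1+Y|w|\tanh(\kappa t)/\kappa}.
\end{equation}
At the far end of a cell we have $Y=0$ or $Y=\infty$. These two cases cover the walls and the even and odd fields of an inner region. In both, as $t\to0$, the value at the interface tends to $1$ for an FW cell and to $\kappa^2$ for a BW cell. Thus the determinant tends to $(\kappa^2-e^{i\delta})^r$, and $r$ roots tend to $e^{i\delta/2}$. At $x=1$ each of them contributes $\ln\cot(\delta/4)$ in the limit.

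Now let $\delta=0$ and $\zeta=1$. It may happen that $g\equiv0$, so that every $\kappa$ belongs to the spectrum. This degenerate case occurs for exactly complementary slabs \cite{NT,PR}. Otherwise the positive zeros of the bounded function $g$ satisfy the Blaschke condition $\sum\kappa_j/(1+\kappa_j^2)<\infty$. They cannot accumulate at zero, because the dispersion function is entire. Hence \emph{the super-slow spectrum of a non-degenerate lossless guide satisfies}
\begin{equation}
\label{muntz}
\sum_j\frac1{\kappa_j}<\infty .
\end{equation}

\subsection{Attenuation and the number of waves in a band}

Let $\delta>0$ and $0<a<b$. We introduce a probability measure on $[a,b]$ and its potential in the right half-plane:
\begin{equation}
d\nu(x)=\frac{b\,dx}{K'\sqrt{(x^2-a^2)(b^2-x^2)}},\qquad
U(p)=\int\ln\left|\frac{x+p}{x-p}\right|d\nu(x).
\end{equation}
The function $U$ is positive and continuous, is harmonic off $[a,b]$, and tends to zero at the imaginary axis and at infinity. Locally it is the real part of an analytic function whose derivative is
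\begin{equation}
\label{grad}
\int\frac{2x\,d\nu(x)}{x^2-p^2}=\frac{\pi b}{K'\sqrt{(a^2-p^2)(b^2-p^2)}} .
\end{equation}
This is imaginary on $(a,b)$, so $U$ is constant there. Integration from $0$ to $a$ gives the constant,
\begin{equation}
V=\pi K/K' ,
\end{equation}
and $U\le V$ everywhere by the maximum principle. Averaging (\ref{sum}) over $\nu$, we get
\begin{equation}
\label{avg}
\sum_jU(p_j(\zeta))\le r\ln\cot(\vartheta/4)\le r\ln(4/\vartheta).
\end{equation}

To bring in the attenuation of the waves, we let $\zeta$ move. Fix an integer $m$, and let $\Psi(\zeta)$ be the largest sum of the values $U(p_j(\zeta))$ over at most $m$ roots. We claim that $\Psi$ is subharmonic for $\im\zeta>0$.

For $c>0$ define $\Psi_c$ in the same way with $U-c$ in place of $U$, allowing the empty sum. Only the roots in the compact set $\{U\ge c\}$ matter. Given $\zeta_0$, surround this set by a contour in the right half-plane which avoids the roots $p_j(\zeta_0)$. For $\zeta$ near $\zeta_0$, the roots inside the contour are those of a monic polynomial with coefficients holomorphic in $\zeta$. They are continuous, and locally holomorphic except at isolated values of $\zeta$. By (\ref{low}) they never meet $[a,b]$. Hence $\Psi_c$ is continuous, and apart from isolated points it is locally the maximum of finitely many harmonic functions. Isolated points are removable \cite{Ransford}, so $\Psi_c$ is subharmonic. Since $|\Psi-\Psi_c|\le mc$, the claim follows.

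We have $0\le\Psi\le mV$ everywhere, and (\ref{avg}) bounds $\Psi$ on the whole ray $\arg\zeta=\vartheta$. The maximum principle for bounded subharmonic functions \cite{Ransford} gives, for $0<\arg\zeta\le\vartheta$,
\begin{equation}
\Psi(\zeta)\le\Bigl(1-\frac{\arg\zeta}\vartheta\Bigr)mV+\frac{\arg\zeta}\vartheta\,r\ln\frac4\vartheta .
\end{equation}
Putting $\zeta=e^{i\delta}$, we conclude that \emph{any $m$ eigenwaves of one polarization with $\re\kappa_j>\kappa_0$ satisfy}
\begin{equation}
\label{att}
\sum_{j=1}^m\bigl[V-U(p_j)\bigr]\ge\frac\delta\vartheta\Bigl(mV-r\ln\frac4\vartheta\Bigr)
\qquad\text{for all }\delta\le\vartheta<\pi .
\end{equation}
If $mV\ge2r$, the choice $\vartheta=\max\{\delta,4e^{1-mV/r}\}$ yields
\begin{equation}
\label{expo}
\sum_{j=1}^m\bigl[V-U(p_j)\bigr]\ge r\min\Bigl\{1,\ \frac\delta4\,e^{mV/r-1}\Bigr\}.
\end{equation}
For a weakly damped wave inside the band, $V-U(p_j)$ is proportional to $|\im\kappa_j|$ to first order. Thus the total attenuation must grow exponentially with the number of waves per interface, until it ceases to be small.

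Now fix $k$, $n_0$, $a$ and $b$. Let $N$ be the largest number of distinct eigenwaves of one polarization with $\operatorname{dist}(\kappa,[a,b])\le\Delta$, over all guides with $r$ interfaces and loss angle $\delta$. Consider the limit
\begin{equation}
\label{limit}
\Delta\to0,\qquad L=\ln\frac{\Delta}{b\delta}\to\infty ,
\end{equation}
in which also $\delta\to0$ and $\kappa_0\to0$. We apply (\ref{att}) to a slightly wider band $[\tilde a,\tilde b]$, with potential $\tilde U$ and constant $\tilde V$. The counted points $p_j$ eventually have real parts inside this band and stay away from its ends. So (\ref{grad}) gives $\tilde V-\tilde U(p_j)\le C\Delta/b$, where $C$ depends only on the two bands. For a small fixed $\eta>0$ take $\vartheta=(\eta/C)e^{-L}$, which eventually lies in $[\delta,\pi)$. Then (\ref{att}) becomes
\begin{equation}
m(\tilde V-\eta)\le r\bigl[L+\ln(4C/\eta)\bigr].
\end{equation}
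Letting $\eta\to0$ and $[\tilde a,\tilde b]\to[a,b]$, we obtain, uniformly in $r$,
\begin{equation}
\label{upper}
\limsup\frac{N}{rL}\le\frac1V .
\end{equation}

\section{TE modes}

\subsection{Weakly graded cover}

In this section the BW material is homogeneous, with arbitrary given moduli $|\varepsilon_1|$ and $|\mu_1|$, and $n_0^2=|\varepsilon_1\mu_1|$. We normalize $w$ by $|\mu_1|$ and use FW media with
\begin{equation}
\label{iso}
\mu(y)=|\mu_1|\,w(y),\qquad \varepsilon(y)=|\varepsilon_1|/w(y),
\end{equation}
in which $v=0$ at every frequency.

Let a cover occupy $0<y<h$, with $w(y)=\exp(2\int_0^y\gamma)$ for a real integrable function $\gamma$. The substitution
\begin{equation}
u=\sqrt w\,(Fe^{\kappa y}+Ge^{-\kappa y}),\qquad
\frac{u'}w=\frac\kappa{\sqrt w}\,(Fe^{\kappa y}-Ge^{-\kappa y})
\end{equation}
turns (\ref{ode}) into $F'=-\gamma e^{-2\kappa y}G$, $G'=-\gamma e^{2\kappa y}F$. Iteration gives the multiple-reflection series \cite{Bremmer}, whose terms are
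\begin{equation}
\label{terms}
(-1)^l\!\!\int\limits_{h>y_1>\dots>y_l>0}\!\!\gamma(y_1)\cdots\gamma(y_l)\,
e^{-2\kappa(y_1-y_2+y_3-\cdots)}\,dy_1\cdots dy_l=\int_0^hA_l(y)e^{-2\kappa y}dy .
\end{equation}
The functions $A_l$ are defined by taking the alternating sum, which lies in $[0,h]$, as a variable of integration. In particular $A_1=-\gamma$. Let $A_{\rm o}$ and $A_{\rm e}$ be the sums of $A_l$ over odd $l$ and over even $l\ge2$. Then
\begin{equation}
\begin{pmatrix}F(h)\\G(h)\end{pmatrix}=
\begin{pmatrix}\alpha(\kappa)&\beta(\kappa)\\ \beta(-\kappa)&\alpha(-\kappa)\end{pmatrix}
\begin{pmatrix}F(0)\\G(0)\end{pmatrix},\qquad
\alpha=1+\int_0^hA_{\rm e}e^{-2\kappa y}dy,\quad \beta=\int_0^hA_{\rm o}e^{-2\kappa y}dy .
\end{equation}

Let $\|\cdot\|$ be the $L^1$ norm. The simplex in (\ref{terms}) is the fraction $1/l!$ of the cube, and the product of the $\gamma$'s is symmetric. Hence, for $\|\gamma\|,\|\tilde\gamma\|\le2/5$,
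\begin{equation}
\|A_l\|\le\frac{\|\gamma\|^l}{l!},\qquad
\|A_l[\gamma]-A_l[\tilde\gamma]\|\le\frac{(2/5)^{l-1}}{(l-1)!}\,\|\gamma-\tilde\gamma\| .
\end{equation}
Given a real function $A$, consider either of the following equations for $\gamma$:
\begin{equation}
\label{inv}
\text{(i)}\quad A_{\rm o}(y)+A_{\rm e}(h-y)=A(y),\qquad\qquad
\text{(ii)}\quad A_{\rm o}(y)=A(y).
\end{equation}
Each has the form $\gamma=R(\gamma)-A$, where $R(0)=0$. On the ball $\|\gamma\|\le2/5$ the Lipschitz constant of $R$ is at most $e^{2/5}-1<1/2$. By the contraction principle, \emph{if $\|A\|\le1/5$, each equation has a solution with $\|\gamma\|\le2\|A\|$, and hence with $|\ln w|\le4\|A\|$.} These constants do not depend on $h$.

\subsection{Prescribed spectrum}

Let a lossless BW slab occupy $-d<y<0$, take $h=d$, and put the walls at $y=\pm d$. In the slab $w=-1$ and $u=\sinh\kappa(y+d)$. This gives $F(0)=-e^{-\kappa d}/2$ and $G(0)=e^{\kappa d}/2$. The dispersion function is
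\begin{equation}
\label{disp}
\begin{split}
\frac{u(d)}{\sqrt{w(d)}}&=\tfrac12\bigl[\alpha(-\kappa)-\alpha(\kappa)+e^{2\kappa d}\beta(\kappa)-e^{-2\kappa d}\beta(-\kappa)\bigr]\\
&=\int_0^d\bigl[A_{\rm o}(y)+A_{\rm e}(d-y)\bigr]\sinh2\kappa(d-y)\,dy .
\end{split}
\end{equation}

Let $\{\kappa_j\}$ be any finite or infinite set of positive numbers satisfying (\ref{muntz}). We produce a function of the form (\ref{disp}) with these zeros by the classical multiplier method of M\"untz theory \cite{LK}. Choose $J$ so that $4\sum_{j>J}1/\kappa_j\le d$, write $\shc z=(\sinh z)/z$, and put
\begin{equation}
\Phi(\kappa)=\kappa\,\shc^{2J+2}\!\Bigl(\frac{\kappa d}{2J+2}\Bigr)
\prod_j\Bigl(1-\frac{\kappa^2}{\kappa_j^2}\Bigr)\prod_{j>J}\shc^2\Bigl(\frac{2\kappa}{\kappa_j}\Bigr).
\end{equation}
This entire function is real and odd. Its positive zeros are exactly the $\kappa_j$, and they are simple. The first product has exponential type zero by (\ref{muntz}), and $|\shc z|\le e^{|z|}$. So the type of $\Phi$ is at most $2d$.

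On the imaginary axis the two factors with a given $j>J$ combine to $(1+t^2)\sin^2(2t)/(2t)^2$, where $t=|\kappa|/\kappa_j$. This is at most $1$. For $t\ge1$ that is clear, and for $t<1$ it follows from $(1+t^2)\cos^2t\le1$. The remaining factors give $\Phi=O(1/|\kappa|)$, so $\Phi$ is square integrable on this axis. By the Paley--Wiener theorem,
\begin{equation}
\Phi(\kappa)=\int_0^dA(y)\sinh2\kappa(d-y)\,dy
\end{equation}
with a real $A\in L^2(0,d)\subset L^1(0,d)$. Solving (\ref{inv})(i) for a small nonzero multiple of $A$ makes (\ref{disp}) the same multiple of $\Phi$. Together with Sec.~II\,B, this proves the following.

\emph{A set of positive numbers is the super-slow TE spectrum of a non-degenerate lossless guide if and only if it satisfies (\ref{muntz}). Any given homogeneous lossless BW slab realizes every such set, with a continuous FW cover whose parameters are arbitrarily close to $|\varepsilon_1|$ and $|\mu_1|$. The slow-wave factors are exactly $\sqrt{n_0^2+\kappa_j^2/k^2}$ at all frequencies.}

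For example, $\kappa_jd=j\ln^2(j+1)$, $j=1,2,\dots$, is possible, while $\kappa_jd=j$ is not.

A finite set of $M-1$ numbers needs only $M$ homogeneous FW layers of thickness $d/M$. Let their parameters be $w_1,\dots,w_M$, and put $w_0=1$ and $\gamma_l=\frac12\ln(w_{l+1}/w_l)$. Now $u(d)$ is an odd combination of the exponentials $e^{2l\kappa d/M}$ with $|l|\le M$, that is,
\begin{equation}
\label{fin}
u(d)=\sum_{l=1}^Mc_l\sinh(2l\kappa d/M).
\end{equation}
The $c_l$ are smooth functions of $\gamma_0,\dots,\gamma_{M-1}$. To first order a jump acts as a point mass $\gamma_l$ at $y=ld/M$, so (\ref{disp}) gives $c_{M-l}=-\gamma_l+O(|\gamma|^2)$. By the inverse function theorem every sufficiently small real vector $(c_l)$ occurs. The function
\begin{equation}
\sinh\frac{2\kappa d}M\prod_{j=1}^{M-1}\Bigl(\cosh\frac{2\kappa d}M-\cosh\frac{2\kappa_jd}M\Bigr)
\end{equation}
has the form (\ref{fin}) and exactly the required positive zeros. A small multiple of it is therefore realized.

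\subsection{Lossy guides which attain the bound}

We return to the limit (\ref{limit}), and first let the BW medium fill the half-space $y<0$. Its field is $e^{\kappa_{\rm B}y}$, where $\kappa_{\rm B}^2=\kappa^2+k^2n_0^2(1-e^{2i\delta})$. Continue the cover to $y>h$ with the constant value $w(h)$. Decay at infinity means $F(h)=0$, so the dispersion relation is
\begin{equation}
\label{half}
\beta(\kappa)+\tau(\kappa)\alpha(\kappa)=0,\qquad
\tau=\frac{e^{i\delta}\kappa-\kappa_{\rm B}}{e^{i\delta}\kappa+\kappa_{\rm B}} .
\end{equation}
Within distance $a/2$ of $[a,b]$ we have $\tau=O(\delta)$. Also $|\alpha|\le2$ there whenever $\|\gamma\|\le2/5$.

We use Zolotarev's theorem \cite{Akhiezer,Wachspress} in the following form. For each $m$ there are points $x_1<\dots<x_m$ in $(a,b)$ such that
\begin{equation}
B(\kappa)=\prod_{j=1}^m\frac{\kappa-x_j}{\kappa+x_j}
\end{equation}
takes the values $\pm E$, where $E=\max_{[a,b]}|B|<1$, alternately at $m+1$ points of $[a,b]$. Since $\int\ln|B|\,d\nu=-mV$, we have $E\ge e^{-mV}$.

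The function $B$ has $m-1$ critical points in $(a,b)$, with values $\pm E$. Because $B(-\kappa)=1/B(\kappa)$, it has $m-1$ more with values $\pm1/E$. These are all $2m-2$ of its critical points. Hence $B$ has $m$ inverse branches $\psi_j$ on the disk $|z|<E$, with $\psi_j(0)=x_j$. Their images are disjoint and lie in the right half-plane. The Schwarz lemma gives $|\psi_j-x_j|\le(|z|/E)|\psi_j+x_j|$, and so, for small $\Delta$,
\begin{equation}
\label{branch}
|\psi_j(z)-x_j|\le\Delta/2\qquad\text{if }|z|\le\rho=E\Delta/(8b).
\end{equation}

For a small constant $c>0$ write
\begin{equation}
\label{target}
\frac cm\,\frac{b}{\kappa+b}\,B(\kappa)=\int_0^\infty A(y)e^{-2\kappa y}dy .
\end{equation}
On the imaginary axis $|B|=1$ and $|B'|\le2m/a$. By Plancherel's theorem the $L^2$ norms of $A$ and $yA$ are $O(c)$, uniformly in $m$. By the Cauchy--Schwarz inequality so is $\|A\|$. Fix $c$ so that $\|A\|\le1/5$ for all $m$. Choose $h$ with $\int_h^\infty|A|\,dy\le\delta$, and solve (\ref{inv})(ii) on $[0,h]$.

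Then $\beta$ differs from (\ref{target}) by at most $\delta$ for $\re\kappa\ge0$. Near the band, (\ref{half}) takes the form $B(\kappa)=\chi(\kappa)$, where $\chi$ is holomorphic and $|\chi|\le C_1m\delta$. The constant $C_1$ does not depend on $m$, $\delta$ or $\Delta$. Suppose that
\begin{equation}
\label{cond}
8C_1m\,e^{mV}<e^L .
\end{equation}
Then $|\chi|<\rho$, and by Rouch\'e's theorem each equation $z=\chi(\psi_j(z))$ has exactly one root with $|z|<\rho$. By (\ref{branch}), Eq.~(\ref{half}) thus has $m$ distinct simple roots within $\Delta/2$ of the band. Condition (\ref{cond}) allows $m=(L-\ln L)/V-O(1)$.

Next we prepare $r$ such covers with no roots in common. Stretching the profile by a factor $t$ replaces (\ref{half}) by $\beta(t\kappa)+\tau(\kappa)\alpha(t\kappa)=0$. The ratio $\beta/\alpha$ is not constant, because it tends to zero as $\kappa\to+\infty$ and does not vanish identically. Hence a given $\kappa$ is a root only for isolated values of $t$. We can therefore choose $r$ factors close to $1$, one after another, so that the resulting $rm$ roots are all distinct and lie within $3\Delta/4$ of the band.

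Finally, assemble a closed guide with $r$ interfaces and one of these covers on the FW side of each. Let every BW region be homogeneous and of thickness $T$. Complete every FW region by a homogeneous layer of thickness $T$ with parameter $w(h)$, which stretching does not change. The thickness enters $S_\pm$ only through the hyperbolic tangents, cotangents and cosecants of $\kappa T$ and $\kappa_{\rm B}T$. As $T\to\infty$, the matrices therefore tend, uniformly near the band, to the diagonal matrices of the $r$ separate half-space problems. By Hurwitz's theorem, for large finite $T$ the guide has at least $rm$ distinct eigenwaves within $\Delta$ of the band. Thus
\begin{equation}
N\ge\frac rV\bigl[L-\ln L-O(1)\bigr].
\end{equation}
Combining this with (\ref{upper}), we conclude that \emph{the law (\ref{law}) holds for TE modes at every frequency, uniformly in $r$. It is attained with a homogeneous BW material and arbitrarily weak grading of the FW medium.} By Hurwitz's theorem again, the graded parts may be replaced by finitely many homogeneous layers.

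\section{TM modes}

The bounds of Sec.~II hold for both polarizations. The construction of Sec.~III\,C also applies to TM modes, with the roles of $\varepsilon$ and $\mu$ exchanged, because the wall condition disappears as $T\to\infty$. Hence \emph{the law (\ref{law}) holds for TM modes with the same coefficient.}

Next consider the lossless guides of Sec.~III\,B, in which $\varepsilon\mu=n_0^2$ everywhere. If $u$ is a TE eigenwave, then $H=u'/\mu$ satisfies $H'/\varepsilon=\kappa^2u/n_0^2$. Therefore
\begin{equation}
\Bigl(\frac{H'}\varepsilon\Bigr)'=\kappa^2\frac H\varepsilon,\qquad H'=0\ \text{at the walls}.
\end{equation}
For $\kappa\ne0$ this correspondence is invertible. The two spectra of such a guide coincide, so (\ref{muntz}) characterizes the TM spectra as well.

At $k=0$ the TE problem involves only $\mu$, and the TM problem only $\varepsilon$. Given two sets satisfying (\ref{muntz}), let $w^{(1)}$ and $w^{(2)}$ be the corresponding profiles of Sec.~III\,B. In place of (\ref{iso}), take
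\begin{equation}
\mu=|\mu_1|\,w^{(1)},\qquad \varepsilon=|\varepsilon_1|/w^{(2)} .
\end{equation}
All the prescribed roots are simple, so each continues to a real branch at small $k$. We see that \emph{one BW slab supports independently prescribed TE and TM super-slow spectra in the low-frequency limit.}

Since $\mu$ does not enter the TM problem at $k=0$, the bounds also apply to thin nonmagnetic metal--dielectric guides. In this case two fixed dielectrics are enough to attain them, provided that $\varepsilon_{\rm lo}<|\varepsilon_1|<\varepsilon_{\rm hi}$.

Indeed, write (\ref{ode}) as $u'=\varepsilon P$, $P'=\kappa^2u/\varepsilon$. As a laminate of the two dielectrics is refined, the coefficients converge weakly to their local averages $\langle\varepsilon\rangle$ and $\langle1/\varepsilon\rangle$. The solutions then converge to those of the averaged system, locally uniformly in $\kappa$. In the coordinate $\xi$ defined by $d\xi=\sqrt{\langle\varepsilon\rangle\langle1/\varepsilon\rangle}\,dy$, that system reads
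\begin{equation}
\frac{du}{d\xi}=\varepsilon_*P,\qquad \frac{dP}{d\xi}=\frac{\kappa^2u}{\varepsilon_*},\qquad
\varepsilon_*=\sqrt{\frac{\langle\varepsilon\rangle}{\langle1/\varepsilon\rangle}} .
\end{equation}
As the filling fraction varies, $\varepsilon_*$ runs monotonically from $\varepsilon_{\rm lo}$ to $\varepsilon_{\rm hi}$. For a small enough $c$ in (\ref{target}), the profiles of Sec.~III\,C lie in this range. By Hurwitz's theorem a sufficiently fine laminate keeps all $rm$ roots. Thus \emph{at $k=0$ the TM law (\ref{law}) is attained by finite stacks of one metal and two given dielectrics.}

\section{Conclusion}

We have studied the super-slow waves of a plane guide with arbitrary FW and BW stratification. The results are as follows.

\begin{enumerate}
\item
Apart from the degenerate case, a set is a lossless super-slow spectrum exactly when $\sum1/\kappa_j<\infty$. One given BW slab realizes every such set, so it can carry infinitely many super-slow waves. At low frequencies the TE and TM sets are independent.

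\item
With losses, the eigenwaves obey the sum rule (\ref{sum}) at every frequency. Its constant $r\ln\cot(\delta/4)$ is optimal and does not depend on the number, thicknesses or contrasts of the layers within the regions.

\item
The total attenuation of $m$ weakly damped waves in a band grows at least exponentially with $m/r$, according to (\ref{expo}).

\item
The largest number of such waves is given by (\ref{law}) for either polarization. For a wide band the coefficient $K'/(\pi K)$ is close to $(2/\pi^2)\ln(4b/a)$. For a band of one decade, a tenfold reduction of the loss therefore adds asymptotically only about $1.7$ waves per interface.
\end{enumerate}

The law (\ref{law}) gives the leading term, and the guides which attain it may be thick. When the thickness is fixed in advance our upper bounds remain valid, but we do not claim that they are then sharp.

\end{document}
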